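\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{A Short Construction of Smooth Models for\\ Fibered Partially Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Doucette's theorem that a fibered partially hyperbolic system over a nilmanifold, with structure group homotopy equivalent to a group of isometries, is leaf conjugate to a smooth isometric extension of a hyperbolic automorphism. The main step is a direct proof that the map on the leaf space is conjugate to its linear part. It uses neither the spectral decomposition nor a global product structure. An example shows that the dynamics must be understood to respect the structure group.
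\end{abstract}

\section{Introduction}

This note reproves, by a shorter route, a theorem of Doucette \cite{Dou} on partially hyperbolic systems with compact center leaves. We start with an example.

Let $M\to\T^2$ be a principal circle bundle and let $A\in SL(2,\Z)$ be hyperbolic. Since $A$ preserves the Euler class, it lifts to a diffeomorphism $f_0$ commuting with the circle action. This lift is isometric along the circles and hyperbolic across them. A $C^1$-small perturbation of $f_0$ still permutes the fibers of a circle bundle, and does so in the same way as $f_0$, but the new bundle is in general only continuous \cite{HPS}. Thus $f_0$ is a smooth model for its perturbations. The problem is to find such a model for a system that is not given as a perturbation.

A $C^1$ diffeomorphism $f$ of a closed Riemannian manifold $M$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ such that unit vectors in the three bundles at any one point satisfy
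\[
\|Df v^s\|<\|Df v^c\|<\|Df v^u\|,\qquad \|Df v^s\|<1<\|Df v^u\|.
\]
It is \emph{fibered}, with $C^1$ fiber $F$, if it permutes the fibers of a continuous $F$-bundle $\pi:M\to B$ whose fibers are tangent to $E^c$. Here $F$ is a closed manifold, and the local trivializations restrict on fibers to $C^1$ embeddings that vary continuously in the $C^1$ topology. We write $\phi:B\to B$ for the induced homeomorphism. The system has \emph{structure group} $G\subset\Diff^1(F)$ if $M$ is a bundle with group $G$ and $f$ is a bundle map in the sense of Steenrod \cite{Ste}, that is, $f$ is given in charts by continuous $G$-valued functions.

A \emph{leaf conjugacy} from $f$ to another fibered system $g$ is a homeomorphism $H$ that takes fibers to fibers and satisfies $H(f(L))=g(H(L))$ for each fiber $L$. Throughout, $B=N/\Gamma$ is a nilmanifold: $N$ is a simply connected nilpotent Lie group with a right-invariant metric, and $\Gamma$ is a lattice.

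\begin{thmx}[Doucette]\label{thm:main}
Let $f:M\to M$ be a fibered partially hyperbolic system over a nilmanifold $B$, with $C^1$ fiber $F$ and structure group $G$. Assume that, for some Riemannian metric on $F$, there is a subgroup $I\subset G\cap\Isom(F)$ whose inclusion in $G$ is a homotopy equivalence. Then there is a leaf conjugacy from $f$ to a $C^\infty$ fibered partially hyperbolic system $g:\widehat M\to\widehat M$ over $B$ such that
\begin{enumerate}
\item the leaf conjugacy covers a map homotopic to the identity;
\item $M$ and $\widehat M$ are isomorphic $F$-bundles;
\item $\widehat M$ has structure group $\Isom(F)$;
\item $g$ covers a hyperbolic automorphism of $B$.
\end{enumerate}
Moreover, $g$ is isometric on the fibers.
\end{thmx}

Of the requirement that $f$ be a $G$-bundle map, we use only the consequence
\begin{equation}\label{star}
\phi^*M\cong M\quad\text{as bundles with group }G.\tag{$*$}
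\end{equation}
This is automatic when $G=\Diff^1(F)$ and when the bundle is trivial, which are the settings of \cite[Corollary C and Proposition B]{Dou}. In \cite{Dou} the hypothesis is worded for the bundle $M$ alone. The proof there uses \eqref{star} tacitly, in Corollary 4.2, where a lift of the automorphism is taken to respect the structure group. Such a condition cannot be avoided.

\begin{propx}\label{prop:sharp}
Suppose that in Theorem \ref{thm:main} only the bundle $M$ is required to have group $G$.
\begin{enumerate}
\item[(a)] There may be no model that is isometric on the fibers.
\item[(b)] Conclusions 1--4 still hold if $f$ is absolutely partially hyperbolic, that is, if there are constants $\nu<1<\mu$ with $\|Dfv^s\|<\nu<\|Dfv^c\|<\mu<\|Dfv^u\|$ for all unit vectors.
\end{enumerate}
\end{propx}

So the isometric statement, as it appears in \cite[Abstract and Remark 1.1]{Dou} and \cite[Theorem 1.2]{DDW}, has to be read with a convention like ours. We do not decide whether conclusions 1--4 alone hold for a system that neither satisfies \eqref{star} nor is absolutely partially hyperbolic. The argument of \cite{Dou} does not reach that case either. Part (b) is close to the main theorem of DeWitt, Doucette and Wang \cite{DDW}, who smooth the fibration assuming that the linear part of $\phi$ dominates $Df|_{E^c}$.

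Most of the work in Theorem \ref{thm:main} lies in the following statement.

\begin{thmx}\label{thm:base}
For any fibered partially hyperbolic system over a nilmanifold $B$, there are a hyperbolic automorphism $A$ of $B$ and a homeomorphism $h$ of $B$, homotopic to the identity, such that $h\circ\phi=A\circ h$.
\end{thmx}

Both \cite{Dou} and \cite{DDW} obtain this from two results. The first says that $\phi$ is expansive and has the shadowing property; see Bohnet and Bonatti \cite{BB}. The second is the extension of the Franks--Manning theorem \cite{Fr1,Man2} to such homeomorphisms, due to Hiraide \cite{Hir} and Sumi \cite{Sum}. That route passes through generalized foliations, the spectral decomposition, the absence of wandering points and a global product structure, and it ends with separate injectivity arguments on stable and unstable leaves.

We prove Theorem \ref{thm:base} without these results. We keep the outline of Franks and Manning (see also \cite[\S18.6]{KH}): count periodic points by their indices, deduce that $A$ is hyperbolic, and show that the semiconjugacy is injective. Two arguments, which we have not seen in this form, shorten it.
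\begin{itemize}
\item Inserting a loop of fixed length $k$ into periodic orbits gives $\#\Fix\phi^n\le\#\Fix\phi^{n+k}$. This inequality rules out eigenvalues of modulus one.
\item On the compact space of pairs identified by the lifted semiconjugacy, only diagonal pairs are chain recurrent. One dense orbit of $A$ then shows that all pairs are diagonal.
\end{itemize}
The second argument uses the familiar link between Nielsen classes and global shadowing, as in \cite{Han}.

Sections \ref{sec:bundles} and \ref{sec:lift} collect facts about bundles. Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorem \ref{thm:base}, following the plan of \cite{Dou}. Section \ref{sec:sharp} proves Proposition \ref{prop:sharp} and is not used elsewhere. Theorem \ref{thm:base} is proved in Section \ref{sec:base}.

\section{Preliminaries about fiber bundles}\label{sec:bundles}

We use two standard facts \cite{Hus}. Homotopic maps pull a bundle back to isomorphic bundles. If an inclusion of topological groups $I\to G$ is a homotopy equivalence, then $BI\to BG$ is a weak equivalence, so extending the structure group is a bijection from isomorphism classes of principal $I$-bundles over $B$ to those of principal $G$-bundles. The next lemma is also standard.

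\begin{lemma}\label{lem:smooth}
Let $K$ be a compact Lie group. Every principal $K$-bundle $R\to B$ admits a smooth structure. If $A$ is a diffeomorphism of $B$ and $A^*R\cong R$, then $A$ lifts to a smooth automorphism of $R$.
\end{lemma}

\begin{proof}
Embed $K$ in $O(m)$. It acts freely on the Stiefel manifold $S$ of orthonormal $m$-frames in $\R^{m+\dim B+1}$, which is $(\dim B)$-connected. So $R$ is the pullback of $S\to S/K$ by a map $B\to S/K$, and this map is homotopic to a smooth one. Isomorphisms $R\to A^*R$ are the sections of a smooth bundle over $B$ with fiber $K$. A smooth bundle with a continuous section has a smooth section \cite[\S6.7]{Ste}.
\end{proof}

Now consider the bundle $\pi:M\to B$ of a fibered system. Put $E=E^s\oplus E^u$. For $v\in TM$ write $v^{su}=v^s+v^u$ and $|v|=\max(\|v^s\|,\|v^c\|,\|v^u\|)$. Let $E_x(r)=\{v\in E_x:|v|\le r\}$, and define $\chi_x(v)=\pi(\exp_xv)$ for $v\in E_x$.

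\begin{lemma}\label{lem:charts}
There is $r_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $v,v'\in T_xM$, $|v|,|v'|\le r_0$, and $\exp_xv$, $\exp_xv'$ lie in one fiber, then
\[|(v-v')^{su}|\le|(v-v')^c|.\]
\item[(b)] The map $\chi_x$ embeds $E_x(r_0)$. For $0<r\le r_0$, the set $\chi_x(E_x(r))$ contains a ball about $\pi x$ of radius independent of $x$.
\item[(c)] $\chi_{fx}^{-1}\circ\phi\circ\chi_x(v)=Df\,v+o(|v|)$, uniformly in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there are counterexamples with $x_k\to x$ and $v_k,v_k'\to0$. In a trivialization $\psi$ near $x=\psi(b,t)$, the two points are $\psi(b_k,t_k)$ and $\psi(b_k,t_k')$, with $b_k\to b$ and $t_k,t_k'\to t$. The maps $\psi(b_k,\cdot)$ converge in $C^1$ to an embedding tangent to $E^c$. So the directions of $v_k-v_k'$ accumulate only in $E^c_x$, a contradiction.

(b) By (a), $\chi_x$ is injective on $E_x(r_0)$, so it is open on the interior by invariance of domain. By compactness there is $\rho>0$ with $d(\chi_xv,\pi x)>\rho$ whenever $|v|=r$. The $\rho$-ball about $\pi x$ is connected and misses the boundary of $\chi_x(E_x(r))$, so it lies inside.

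(c) By (b), the left side $v'$ is defined and small when $v$ is small. Write $f(\exp_xv)=\exp_{fx}(Df\,v+e)$, where $e=o(|v|)$. This point is in the fiber of $\exp_{fx}v'$. Since $v'$ and $Df\,v$ lie in $E$, part (a) gives $|v'-Df\,v-e^{su}|\le|e^c|$.
\end{proof}

Let $W^s_r(x)$ and $W^u_r(x)$ be the closed discs of radius $r$ given by the strong stable manifold theorem \cite{HPS}. They are $C^1$, tangent to $E^s$ and $E^u$, continuous in $x$, and contracted by $f$ and $f^{-1}$ respectively. By (a), $\pi$ is injective on each of them when $r$ is small.

\section{Lifting the hyperbolic splitting from the leaf space}\label{sec:lift}

An automorphism of $B$, its lift to $N$ and its derivative on the Lie algebra are all denoted by one letter.

\begin{lemma}\label{lem:ph}
Let $\hat\pi:\widehat M\to B$ be a smooth bundle with compact fiber, let $V=\ker D\hat\pi$, and let $g$ be a diffeomorphism covering an automorphism $A$. Let $\nu\le1\le\mu$. Suppose that $A$ has no eigenvalue with modulus in $[\nu,\mu]$, and that $\nu\|v\|\le\|Dg\,v\|\le\mu\|v\|$ on $V$ for some continuous metric. Then $g$ is partially hyperbolic with center $V$.
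\end{lemma}

\begin{proof}
Choose a metric on $B$ in which $A$ expands its unstable bundle $E^u_A$ by more than $\mu$ and contracts $E^s_A$ by a factor less than $\nu$. Let $\ell_0:\hat\pi^*E^u_A\to T\widehat M$ be a continuous right inverse of $D\hat\pi$, and set $\ell_n=Dg^n\circ\ell_0\circ DA^{-n}$. Each $\ell_n$ is a right inverse, so $\ell_1-\ell_0$ takes values in $V$. Hence
\[
\ell_{n+1}-\ell_n=Dg^n\circ(\ell_1-\ell_0)\circ DA^{-n}
\]
is exponentially small. The limit $\ell$ is a continuous right inverse with $Dg\circ\ell=\ell\circ DA$. Let $E^u$ be its image, and construct $E^s$ in the same way from $g^{-1}$.

Give $E^s$ and $E^u$ the metrics pulled back from $B$, and make $E^s$, $V$, $E^u$ orthogonal. The required strict inequalities hold. They persist when the metric is smoothed, and if it is already smooth on $V$ we need not change it there.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

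Take $A$ and $h$ from Theorem \ref{thm:base}. The group $K=\Isom(F)$ is a compact Lie group acting smoothly on $F$ \cite{MS}. Let $P$ be the principal $G$-bundle of $M$, let $Q$ be its reduction to $I$, and let $R$ be the extension of $Q$ to $K$. Give $R$ a smooth structure by Lemma \ref{lem:smooth}, and put $\widehat M=R\times_KF$. Then
\[
M\cong P\times_GF\cong Q\times_IF\cong\widehat M\cong h^*\widehat M,
\]
where the last step uses $h\simeq\id$. Composing with $h^*\widehat M\to\widehat M$ gives a bundle homeomorphism $H:M\to\widehat M$ covering $h$. This establishes 1--3.

Since $\phi\simeq A$, condition \eqref{star} gives $A^*P\cong P$. Reductions to $I$ are unique up to isomorphism, so $A^*Q\cong Q$, and hence $A^*R\cong R$. By Lemma \ref{lem:smooth}, $A$ lifts to a smooth automorphism of $R$. This induces a $C^\infty$ diffeomorphism $g$ of $\widehat M$ that covers $A$ and is isometric on fibers. By Lemma \ref{lem:ph} with $\nu=\mu=1$, it is partially hyperbolic with center tangent to the fibers. Finally, $h\phi=Ah$ says exactly that $H$ is a leaf conjugacy. \qed

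\section{The hypothesis on the structure group}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(a)]
We use an automorphism of Borel--Smale type \cite{Sma}. Let $\mathcal O=\Z[\sqrt2]$ and $\theta=1+\sqrt2$. For a ring $\mathcal R$, let $\mathcal H(\mathcal R)$ be $\mathcal R^3$ with the product
\[(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').\]
The nilmanifold $M=\mathcal H(\mathcal O\otimes\R)/\mathcal H(\mathcal O)$ is a principal $\T^2$-bundle over $\T^4$, so we may take $G=I=\T^2$. Let $f(x,y,z)=(\theta^3x,\theta^{-2}y,\theta z)$. Its eigenvalues have moduli $\theta^{\pm1}$ along the fibers and $\theta^{\pm2},\theta^{\pm3}$ across them. Thus $f$ is fibered and absolutely partially hyperbolic.

Any system leaf conjugate to $f$ is conjugate to a homeomorphism $g$ of $M$ covering the same map of $\T^4$ as $f$. Let $L$ be the fiber over $0$. Then $\pi_1(L)=\mathcal O$ is the center of $\pi_1(M)=\mathcal H(\mathcal O)$, and $(0,0,x)$ is the commutator of $(x,0,0)$ and $(0,1,0)$. So the action of $g$ on $\pi_1(L)$ is determined by its action on $\pi_1(\T^4)$, and is multiplication by $\theta$. This has infinite order. An isometry of a closed manifold acts with finite order on homology, because the isometry group is compact.
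\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(b)]
The construction of $\widehat M$ and $H$ did not use \eqref{star}, so we only need to find $g$.

We first show that an eigenvalue $\lambda$ of $A$ with $|\lambda|>1$ satisfies $|\lambda|\ge\mu$. For small $r$, the map $h\pi$ injects $W^u_r(x)$ and $W^s_r(x)$ into the local unstable and stable manifolds of $A$ at $h\pi x$. The dimensions on each side add up to $\dim B$, so they agree. As in Lemma \ref{lem:charts}(b), $h\pi(W^u_r(x))$ therefore contains an unstable disc about $h\pi x$ of radius $\rho>0$ independent of $x$.

Choose a small $X\ne0$ in the unstable subspace of the Lie algebra with $\|A^nX\|=O(|\lambda|^n)$. The path $\exp(tX)\Gamma$, $0\le t\le1$, joins distinct points $q,q'\in B$. Its image under $A^n$ can be cut into $O(|\lambda|^n)$ pieces shorter than $\rho$. Lifting their endpoints one after another, we get a path of length $O(|\lambda|^n)$ in a strong unstable leaf, from $(h\pi)^{-1}(A^nq)$ to $(h\pi)^{-1}(A^nq')$. Apply $f^{-n}$. The disjoint fibers $(h\pi)^{-1}(q)$ and $(h\pi)^{-1}(q')$ are then at distance $O(|\lambda|^n\mu^{-n})$ for all $n$, so $|\lambda|\ge\mu$.

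By symmetry, the stable eigenvalues have modulus at most $\nu$. After moving $\nu$ and $\mu$ slightly toward $1$, no eigenvalue has modulus in $[\nu,\mu]$, and the strict bounds on $Df|_{E^c}$ still hold.

The map $g_0=HfH^{-1}$ covers $A$, has a continuous derivative along the fibers, and satisfies the same bounds in the fiber metric transported by $H$. Embed $\widehat M$ in $\R^m$. By mollifying in bundle charts, approximate $g_0$, together with its derivative along fibers, by a smooth map $g_1:\widehat M\to\R^m$. Let $g(z)$ be the point nearest to $g_1(z)$ in the fiber over $A\hat\pi(z)$. Then $g$ is smooth, covers $A$, and is $C^1$-close to $g_0$ along fibers. So it is a diffeomorphism, and Lemma \ref{lem:ph} applies.
\end{proof}

\section{The dynamics on the leaf space}\label{sec:base}

\subsection{Preliminaries for the proof of Theorem \ref{thm:base}}

\subsubsection{Expansivity and shadowing}

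A \emph{$\delta$-pseudo-orbit} is a sequence $(b_n)$ with $d(\phi b_n,b_{n+1})<\delta$. A point $b$ \emph{$\eps$-shadows} it if $d(\phi^nb,b_n)\le\eps$ for all $n$. The next lemma is known \cite{BB}. We prove it by the usual fixed point argument (compare \cite{HZZ}), applied in the charts $\chi_x$.

\begin{lemma}\label{lem:shadow}
There is $c>0$ such that two $\phi$-orbits that stay within $c$ of each other for all time coincide. For each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\eps$-shadowed.
\end{lemma}

\begin{proof}
Fix $\tau<1$ larger than $\|Df|_{E^s}\|$ and $\|Df^{-1}|_{E^u}\|$. Let $L_n:E_{x_n}\to E_{x_{n+1}}$, $n\in\Z$, be linear isomorphisms that preserve $E^s$ and $E^u$ and obey the same bounds. For bounded $(e_n)$, the recurrence
\begin{equation}\label{rec}
v_{n+1}=L_nv_n+e_n
\end{equation}
has a unique bounded solution. It is given by geometric series, over the past in $E^s$ and over the future in $E^u$, and satisfies $\sup|v_n|\le\sup|e_n|/(1-\tau)$. Take $r$ so small that the error in Lemma \ref{lem:charts}(c) is at most $\frac12(1-\tau)|v|$ on $E_x(r)$.

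If the orbit of $b$ stays close enough to that of $\pi x$, then $\phi^nb=\chi_{f^nx}(v_n)$ with $|v_n|\le r$. Using \eqref{rec} with $L_n=Df$, we get $\sup|v_n|\le\frac12\sup|v_n|$. So $b=\pi x$.

Now let $(b_n)$ be a $\delta$-pseudo-orbit. Fibers over nearby points are Hausdorff close. So, working forward and backward from $n=0$, we can choose $x_n\in\pi^{-1}(b_n)$ with $\sup d(fx_n,x_{n+1})\to0$ as $\delta\to0$. Let $T_n=\chi_{x_{n+1}}^{-1}\phi\chi_{x_n}$. Let $L_n$ be $Df$ followed by identifications, close to the identity, of $E^s$ and $E^u$ at $fx_n$ with those at $x_{n+1}$. By compactness, $\chi_x^{-1}(b)$ is uniformly continuous in $(x,b)$. Hence, for small $\delta$,
\[|T_nv-L_nv|\le(1-\tau)r\quad\text{on }E_{x_n}(r).\]
Send a sequence $(w_n)\in\prod_nE_{x_n}(r)$ to the bounded solution of \eqref{rec} with $e_n=T_nw_n-L_nw_n$. This is a continuous self-map of a compact convex set in the product topology. By the Schauder--Tychonoff theorem it has a fixed point $(v_n)$. Then $\chi_{x_n}(v_n)$ is an orbit of $\phi$, and it $\eps$-shadows $(b_n)$ if $r$ was chosen small enough.
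\end{proof}

For $\eps\le c/2$ the shadowing point is unique. In particular, a pseudo-orbit of period $n$ is shadowed by a fixed point of $\phi^n$. Also, each set $\Fix\phi^n$ is finite.

\subsubsection{Product coordinates}

Write $b\sim_sb'$ if $d(\phi^nb,\phi^nb')\le c/2$ for all $n\ge0$, and $b\sim_ub'$ if this holds for all $n\le0$. A \emph{box} is an embedding $D^s\times D^u\to B$ of a product of closed discs, of dimensions $\dim E^s$ and $\dim E^u$, with the following property. Two of its points have the same second coordinate exactly when they are related by $\sim_s$, and the same first coordinate exactly when they are related by $\sim_u$.

\begin{lemma}\label{lem:box}
Every point of $B$ is interior to a box. In box coordinates, $\phi$ and all changes of coordinates are locally products of homeomorphisms of the two factors.
\end{lemma}

\begin{proof}
Let $\eps=c/8$. Given $x\in M$, take the discs $D^s=\pi W^s_r(x)$ and $D^u=\pi W^u_r(x)$. For small $r$, forward orbits in $D^s$ and backward orbits in $D^u$ stay within $\eps$ of the orbit of $\pi x$. Also, by shadowing, for $(a,a')\in D^s\times D^u$ there is a unique point $\kappa(a,a')$ whose backward orbit stays within $\eps$ of that of $a$ and whose forward orbit stays within $\eps$ of that of $a'$. By uniqueness, $\kappa$ is continuous and $\kappa(\pi x,\pi x)=\pi x$.

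If $a_1'=a_2'$, then $\kappa(a_1,a_1')\sim_s\kappa(a_2,a_2')$. Conversely, this relation keeps the orbits of $a_1'$ and $a_2'$ within $c/2+2\eps$ in the future. They are within $2\eps$ in the past, so $a_1'=a_2'$. The same reasoning applies to the first coordinate. Thus $\kappa$ is injective, and by invariance of domain it is a box with $\pi x$ in its interior.

The last assertion holds because $\sim_s$ and $\sim_u$ do not depend on the box, and $\phi$ preserves them on pairs of sufficiently close points.
\end{proof}

\subsubsection{Indices of fixed points}

The index of an isolated fixed point of a map $\psi$ is the local degree of $\id-\psi$ in a chart. The following lemma takes the place of \cite[Proposition B]{Hir}.

\begin{lemma}\label{lem:index}
There is $n_0$ such that, for $n\ge n_0$ and any lift $\Phi:N\to N$ of $\phi^n$, either all fixed points of $\Phi$ have index $1$ or all have index $-1$.
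\end{lemma}

\begin{proof}
By Lemma \ref{lem:box}, the local orientations of the factor $D^u$ form a double cover of $B$. Since $N$ is simply connected, we can choose these orientations coherently on $N$. Since $N$ is connected, $\Phi$ multiplies them by a constant sign $\sigma$.

Choose $\rho>0$ such that every $\rho$-ball lies in the interior of a box. There is $n_0$ such that $b\sim_sb'$ implies $d(\phi^nb,\phi^nb')<\rho$ for all $n\ge n_0$. Otherwise a limit of such pairs $(\phi^nb,\phi^nb')$, with $n\to\infty$, would give distinct orbits that stay within $c/2$ for all time. Arrange the same for $\sim_u$ and $\phi^{-n}$.

Let $p$ be the projection of a fixed point of $\Phi$. Take a box whose interior contains the $\rho$-ball about $p$, with coordinates $p=(0,0)$. Then $\phi^n$ maps the disc $D^s\times\{0\}$ into its own interior. Call this map $\phi_s$. By expansivity its only fixed point is $0$, so $\id-\phi_s$ has local degree $1$ there. Likewise $\phi^{-n}$ restricts to a self-map $\phi_u^{-1}$ of $\{0\}\times D^u$, and $\id-\phi_u^{-1}$ has local degree $1$. Near $p$ we have $\phi^n=\phi_s\times\phi_u$, and $\phi_u$ has local degree $\sigma$. Since
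\[
\id-\phi_u=-(\id-\phi_u^{-1})\circ\phi_u,
\]
the index is $(-1)^{\dim E^u}\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:base}}

Fix a lift $\tilde\phi:N\to N$. Then $\tilde\phi(x\gamma)=\tilde\phi(x)A(\gamma)$ for an automorphism $A$ of $\Gamma$. By Malcev's theorem \cite[Chapter II]{Rag}, $A$ extends to an automorphism of $N$. Hence
\[
\tilde\phi(x)=w(x\Gamma)A(x)
\]
for a continuous map $w:B\to N$. As $N$ is contractible, $\phi\simeq A$. Let $N=N_1\supset N_2\supset\cdots$ be the lower central series. Each $N_j/N_{j+1}$ is a vector space, and the eigenvalues of $A$ are those of its actions on these spaces.

A \emph{fixed point class} of a map of $B$ is the projection of the fixed set of one of its lifts. The nonempty classes partition the fixed set, and the index of a class is the sum of the indices of its points. We quote one result of Nielsen theory.

\begin{theorem}[\cite{Ano,FH}]\label{thm:nielsen}
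A map of $B$ homotopic to an automorphism $T$ has exactly $|\det(1-T)|$ fixed point classes of nonzero index. Each of them has index $\pm1$.
\end{theorem}

The usual statement is the first sentence, together with the formula $L=\det(1-T)$ for the Lefschetz number \cite{Man1}. The second sentence follows by homotopy invariance, because for $L\neq0$ the map $T$ has exactly $|L|$ fixed points, each with index the sign of $L$.

\begin{lemma}\label{lem:count}
For $n\ge n_0$, the number $P_n$ of fixed points of $\phi^n$ equals $|\det(1-A^n)|$, and each lift of $\phi^n$ has at most one fixed point.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:index}, a class with $m$ points has index $\pm m$. By Theorem \ref{thm:nielsen}, every nonempty class is therefore a single point, and there are $|\det(1-A^n)|$ of them.

Suppose the lift $x\mapsto\tilde\phi^n(x)\gamma$ fixes $p$. Then $\det(1-A^n)\ne0$, and any other fixed point has the form $p\gamma'$ with $\gamma'\in\Gamma$ and $\gamma^{-1}A^n(\gamma')\gamma=\gamma'$. If $\gamma'\in N_j\setminus N_{j+1}$, then $A^n$ fixes a nonzero vector of $N_j/N_{j+1}$, which is impossible. So $\gamma'=1$.
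\end{proof}

\begin{lemma}\label{lem:hyp}
The automorphism $A$ is hyperbolic.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:shadow} for $\eps=c/2$. Periodic points exist, since any orbit nearly returns to one of its points and can then be closed up. Choose finitely many periodic points such that every periodic point is at distance less than $\delta$ from one of them. Let $k\ge n_0$ be a common period of the chosen points.

Given $b\in\Fix\phi^n$, take a chosen point $p$ with $d(b,p)<\delta$. Repeating the block
\[
b,\ \phi b,\ \dots,\ \phi^{n-1}b,\ p,\ \phi p,\ \dots,\ \phi^{k-1}p
\]
gives a $\delta$-pseudo-orbit, which is shadowed by a point of $\Fix\phi^{n+k}$. If $b$ and $b'$ give the same point, their orbits are within $c$ over a full period, so $b=b'$. Thus $P_n\le P_{n+k}$, and in particular
\[0<P_k\le P_{2k}\le P_{3k}\le\cdots.\]

Let $\lambda_i$ be the eigenvalues of $A^k$, so that $P_{jk}=\prod_i|1-\lambda_i^j|$. No $\lambda_i$ is a root of unity. Let $j\to\infty$ along a sequence on which $\lambda_i^j\to1$ for every $\lambda_i$ of modulus one. The ratio $|1-\lambda_i^j|/|1-\lambda_i^{j-1}|$ tends to $0$ for those $i$, and to $\max(1,|\lambda_i|)$ for the others. Since $P_{jk}/P_{(j-1)k}\ge1$, no $\lambda_i$ has modulus one.
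\end{proof}

\begin{lemma}[Franks \cite{Fr2}]\label{lem:semi}
There is a continuous $\xi:B\to N$ such that $\tilde h(x)=\xi(x\Gamma)x$ satisfies $\tilde h\tilde\phi=A\tilde h$.
\end{lemma}

\begin{proof}
We need the error $e=(\xi\circ\phi)\,w\,(A\circ\xi)^{-1}$ to be identically $1$. Start with $\xi\equiv1$, and suppose inductively that $e$ takes values in $N_j$. In $N_j/N_{j+1}$, the equation $A\eta-\eta\circ\phi=e$ has the continuous solution
\[
\eta=\sum_{i\ge0}A^{-i-1}e^u\circ\phi^i-\sum_{i\ge0}A^ie^s\circ\phi^{-i-1},
\]
where $e^s$ and $e^u$ are the stable and unstable components. Lift $\eta$ to a continuous map into $N_j$, and replace $\xi$ by $\eta\xi$. The new error $(\eta\circ\phi)\,e\,(A\circ\eta)^{-1}$ takes values in $N_{j+1}$. The process ends because $N$ is nilpotent.
\end{proof}

The map $\tilde h$ is a bounded distance from the identity and commutes with $\Gamma$. It descends to a map $h:B\to B$ with $h\phi=Ah$. This map is homotopic to the identity, so it is onto. The next lemma shows that it is a homeomorphism.

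\begin{lemma}\label{lem:inj}
The map $\tilde h$ is injective.
\end{lemma}

\begin{proof}
Let
\[
Z=\{(x,y)\in N\times N:\tilde hx=\tilde hy\}/\Gamma,
\]
with $\Gamma$ acting diagonally. This space is compact, because $d(x,y)$ is bounded on it. The map $\tilde\phi\times\tilde\phi$ induces a homeomorphism of $Z$. The diagonal $\Delta\subset Z$ is an invariant copy of $(B,\phi)$.

Write $z\leadsto z'$ if, for every $\delta>0$, some finite $\delta$-pseudo-orbit of positive length leads from $z$ to $z'$. This relation is transitive. As in any compact system, $z_-\leadsto z\leadsto z_+$ for $z_-\in\alpha(z)$ and $z_+\in\omega(z)$, and the relation holds between any two points of one $\alpha$- or $\omega$-limit set.

\emph{Step 1: if $z\leadsto z$, then $z\in\Delta$.} Let $z$ be the class of $(x,y)$. Fix a small $\eps>0$, and take $\delta\le\eps$ from Lemma \ref{lem:shadow}. Take a $\delta$-pseudo-orbit from $z$ to itself, repeated if necessary so that its length $n$ is at least $n_0$. It lifts to two $\delta$-pseudo-orbits of $\tilde\phi$, one from $x$ to $x\gamma$ and one from $y$ to $y\gamma$, with the same $\gamma\in\Gamma$. Their projections to $B$ close up, so they are $\eps$-shadowed by fixed points of $\phi^n$.

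Lift these fixed points to $p$ and $q$, within $\eps$ of $x$ and $y$. Since $\eps$ is small and $\tilde\phi$ is uniformly continuous, the orbits of $p$ and $q$ stay within $\eps$ of the lifted pseudo-orbits. Hence $\tilde\phi^np=p\gamma$ and $\tilde\phi^nq=q\gamma$. Thus $p$ and $q$ are fixed by the same lift of $\phi^n$, and $p=q$ by Lemma \ref{lem:count}. So $d(x,y)\le2\eps$. As $\eps$ was arbitrary, $x=y$.

\emph{Step 2.} The hyperbolic automorphism $A$ is a volume-preserving Anosov diffeomorphism of a connected manifold, so it has a dense forward orbit \cite[\S18.3]{KH}. Choose $b_0$ such that $h(b_0)$ has such an orbit, and let $\Lambda=\omega(b_0)\subset B$. Then $h(\Lambda)=B$. Hence every fiber of $\tilde h$ contains a point $y$ lying over $\Lambda$.

Let $x$ be any point of the same fiber, and let $z\in Z$ be the class of $(x,y)$. Pick $z_-\in\alpha(z)$ and $z_+\in\omega(z)$. By Step 1, both lie in $\Delta$. Their second coordinates lie over $\Lambda$, since $\Lambda$ is closed and invariant. So both belong to the copy of the limit set $\Lambda$ in $\Delta$, and
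\[
z\leadsto z_+\leadsto z_-\leadsto z.
\]
By Step 1 again, $x=y$. Thus every fiber of $\tilde h$ is a single point.
\end{proof}

This proves Theorem \ref{thm:base}, and with it Theorem \ref{thm:main}.

\end{document}
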